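\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 10in}]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sone}{\mathbb S^{1}}
\newcommand{\hF}{\widehat F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\title{Doubly Intermittent Singular Skew Products Without Inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luzzatto and Rizwanullah \cite{LR26} proved that doubly intermittent singular skew products have a unique absolutely continuous invariant probability measure, and bounded its rate of decay of correlations. We give a short self-contained proof of both results, with the same rates and under fewer assumptions. One pointwise inequality, in a metric for which the two fixed circles lie at infinite distance, provides an invariant cone of densities. A coupling inside this cone then gives the rates. No induced map, Koebe Principle or Young tower is needed.
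\end{abstract}

\section{Introduction and Statement of Results}

A skew product \(\hF(\omega,x)=(F(\omega),T_\omega(x))\) describes a family of maps \(T_\omega\) applied in an order dictated by a base map \(F\). If \(F\) is chaotic, it is a model for a random composition, and its invariant measures and correlations give the statistics of that composition averaged over the noise.

In the systems considered here, \(F\) is an expanding circle map and each \(T_\omega\) is an interval map which may have two neutral fixed points and infinite derivative at its discontinuity. Such interval maps come from \cite{CLM23}, and the skew products were introduced in \cite{LR26}. Most of that paper is devoted to building a full branch Gibbs--Markov first return map, to which the theorems of Young \cite{You99} are then applied. We show that it is much quicker to work with a single iterate of \(\hF\) on the whole cylinder.

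Section~\ref{sec:def} defines the maps, Section~\ref{sec:results} states the theorems, and Section~\ref{sec:context} describes earlier work. In Section~\ref{sec:overview} we deduce the theorems from three propositions, which are proved in Sections~\ref{sec:metric}--\ref{sec:tail}.

\subsection{The Class of Skew Products}\label{sec:def}

Let \(I=[-1,1]\) and let \(\hF(\omega,x)=(F(\omega),T_\omega(x))\) be a map of \(\Sone\times I\). We also write \(T(\omega,x)=T_\omega(x)\), and we make four assumptions.

\medskip\noindent
\textbf{H1)} \(F\) is \(C^2\) and \(|F'|\ge\theta>1\).

\medskip\noindent
\textbf{H2)} \(T\) is \(C^2\) on \(\Sone\times(-1,0)\) and on \(\Sone\times(0,1)\). Each \(T_\omega\) restricts to increasing diffeomorphisms \((-1,0)\to(-1,1)\) and \((0,1)\to(-1,1)\). Neither has a fixed point, the first is convex, and the second is concave.

\medskip\noindent
\textbf{H3)} On one-sided neighbourhoods of the endpoints of the branches, independent of \(\omega\),
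\[
T_\omega(x)=
\begin{cases}
x+b_1(\omega)(1+x)^{1+\ell_1(\omega)}+\eta^{(1)}_\omega(x) & x\in U_{-1},\\
1-a_1(\omega)|x|^{k_1(\omega)}-\xi^{(1)}_\omega(x) & x\in U_{-0},\\
-1+a_2(\omega)x^{k_2(\omega)}+\xi^{(2)}_\omega(x) & x\in U_{+0},\\
x-b_2(\omega)(1-x)^{1+\ell_2(\omega)}-\eta^{(2)}_\omega(x) & x\in U_{+1},
\end{cases}
\]
where \(\ell_i,k_i,a_i,b_i\) are \(C^2\) functions with \(0\le\ell_i<1\), \(0<k_i\le1\) and \(a_i,b_i>0\).

\medskip\noindent
\textbf{H4)} There is \(\delta>0\) with the following property. Let \(R\) be one of \(\eta^{(1)},\xi^{(1)},\xi^{(2)},\eta^{(2)}\), and let \(\bar R\) be, respectively, \((1+x)^{1+\ell_1}\), \(|x|^{k_1}\), \(x^{k_2}\), \((1-x)^{1+\ell_2}\). For each partial derivative \(\partial\) in \((\omega,x)\) of order \(0\), \(1\) or \(2\), in the interior of the relevant neighbourhood,
\[
|\partial R|\le\delta\,|\partial\bar R|\qquad\text{and}\qquad \partial R\cdot\partial\bar R\ge0 .
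\]

\begin{remark}
Every map in the class \(\mathcal G\) of \cite{LR26} satisfies (H1)--(H4). That class is subject to further conditions which we do not need, among them the sign conditions on the third derivatives of \(\eta^{(i)}\) and the inequalities \(\delta<b_i\) and \(1+b_i+\delta<\theta\).
\end{remark}

\subsection{Main Results}\label{sec:results}

Let \(m\) be normalized Lebesgue measure on \(\Sone\times I\). The next two theorems contain Theorems~1 and~2 of \cite{LR26}.

\begin{maintheorem}\label{thm:existence}
If \(\hF\) satisfies (H1)--(H4), it preserves exactly one probability measure \(\mu\ll m\). This measure is ergodic and equivalent to \(m\).
\end{maintheorem}

Let \(\ell_i^+=\max\ell_i\) and \(k_i^+=\max k_i\), and put
\[
\beta:=\max\{\ell_1^+k_2^+,\ \ell_2^+k_1^+\}\in[0,1).
\]
For \(\alpha\in(0,1]\), let \(\|\varphi\|_\alpha\) be the sum of \(\sup|\varphi|\) and the \(\alpha\)-H\"older constant of \(\varphi\) for the distance \(|\omega-\omega'|+|x-x'|\).

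\begin{maintheorem}\label{thm:mixing}
Let \(\hF\) satisfy (H1)--(H4) and let \(\alpha\in(0,1]\). There are \(C>0\) and \(\zeta\in(0,1)\) such that, for all \(\alpha\)-H\"older \(\varphi\), all bounded measurable \(\psi\) and all \(n\ge0\),
\[
\Big|\int\varphi\,(\psi\circ\hF^n)\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Big|\le C\|\varphi\|_\alpha\|\psi\|_\infty\,\gamma_n,
\qquad
\gamma_n:=\begin{cases}(n+1)^{1-1/\beta}&\text{if }\beta>0,\\ \zeta^n&\text{if }\beta=0.\end{cases}
\]
\end{maintheorem}

\subsection{Earlier Work, Innovations, and Open Questions}\label{sec:context}

Skew products with one circle of neutral points were studied by Gou\"ezel \cite{Gou07} by means of inducing. The closest work to ours is \cite{LR26}, from which we take the setting and the statements, but no lemma.

Invariant cones for intermittent maps go back at least to Liverani, Saussol and Vaienti \cite{LSV99}, whose argument avoids inducing but loses a logarithmic factor in the rate; see also \cite{AHNTV15}. Bahsoun and Korepanov \cite{BK23} use cones on the interval in which \(|f'|/f\) is bounded by a multiple of \(1/x\) near the neutral point. The first order case of their assumption (c) is a one-dimensional counterpart of our inequality \eqref{eq:key}, and they also estimate the mass near the neutral point one iterate at a time and solve a convolution inequality by induction. Their mixing rates are drawn from \cite{KL21}, which relies on a Gibbs--Markov induced structure. Coupling by repeated removal of a common part of two densities is likewise a known method, see \cite{You99,Zwe04,KKM19}.

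We add two things to these ideas. The first is a metric on the cylinder in which expansion exceeds distortion at every point, at the neutral circles and the singular circle alike. It replaces the staircase construction and the separate horizontal and vertical distortion estimates of \cite{LR26}. The second is to couple at every iterate, in proportion to the mass then present in a large compact set. The uncoupled mass satisfies a scalar inequality, \eqref{eq:renewal} below, which gives the rate with no logarithmic loss.

The same proof gives a partial answer to the question in \cite{LR26} about critical points, see Remark~\ref{rem:critical}. It does not decide their question of whether the rate is sharp, since our tail estimate uses only the slowest fibres.

\subsection{Overview of the proofs of the main results}\label{sec:overview}

Fix \(\hF\) and \(\alpha\). Constants implied by \(\lesssim\) and \(\asymp\) depend only on these. We write \(T',T''\) for derivatives in \(x\), and \(\int f\) for \(\int f\,dm\). Let
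\[
X=\Sone\times(-1,1),\qquad X^*=X\setminus\{x=0\},\qquad G=\Sone\times[-\tfrac12,\tfrac12].
\]
On each half of \(X^*\), the map \(\hF\) is the diffeomorphism \((\omega,x)\mapsto(\omega,T_\omega(x))\) onto \(X\) followed by \(F\times\mathrm{id}\). So \(\hF:X^*\to X\) is a covering with finitely many sheets. Its Jacobian is the positive \(C^1\) function \(J=|F'|T'\), and its transfer operator is
\[
\cL f(z)=\sum_{w\in X^*:\ \hF(w)=z}\frac{f(w)}{J(w)},\qquad\text{so that}\qquad \int\psi\,\cL f=\int(\psi\circ\hF)\,f .
\]
We measure a tangent vector \(v=(v_\omega,v_x)\) at \(z=(\omega,x)\in X\) by the norm
\begin{equation}\label{eq:norm}
\|v\|_z:=A\rho(x)|v_x|+B\rho(x)^\sigma|v_\omega|,\qquad \rho(x):=\frac1{1-x^2}.
\end{equation}

\begin{proposition}\label{pro:metric}
The constants \(A,B\ge1\) and \(\sigma\in(0,1]\) can be chosen so that, for all \(z\in X^*\) and \(v\neq0\),
\begin{equation}\label{eq:key}
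\|v\|_z+|D(\ln J)(z)\,v|<\|D\hF(z)\,v\|_{\hF(z)} .
\end{equation}
\end{proposition}

From now on, lengths of paths refer to this norm. The length of a path is at least the ordinary distance between its endpoints.

\begin{definition}
For \(\nu\in\{0,1\}\), let \(\cC_\nu\) be the set of functions \(f:X\to[0,\infty)\) such that
\[
f(z')\le e^{r+\nu r^\alpha}f(z)
\]
whenever \(z\) and \(z'\) are joined by a \(C^1\) path in \(X\) of length \(r\le1\).
\end{definition}

Both sets are convex cones, closed under pointwise limits, and \(1\in\cC_0\subset\cC_1\). Their elements are continuous, and any locally uniformly bounded family of them is equicontinuous. Fix a Lipschitz function \(\chi\ge0\), supported in \(G\), with \(\int\chi=1\).

\begin{proposition}\label{pro:cone}
Let \(K\) be a compact set with \(G\subset K\subset X\).
\begin{enumerate}
\item[(i)] There is \(C_K\) such that every \(f\in\cC_1\) satisfies \(C_K^{-1}\int_Kf\le f\le C_K\int_Kf\) on \(K\).
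\item[(ii)] \(\cL\cC_\nu\subset\cC_\nu\) for \(\nu=0,1\).
\item[(iii)] There is \(\varepsilon=\varepsilon(K)\in(0,1)\) such that \(\cL f-c\chi\in\cC_1\) for all \(f\in\cC_1\) and \(0\le c\le\varepsilon\int_K\cL f\).
\end{enumerate}
\end{proposition}

The last proposition bounds the mass which is near the two fixed circles.

\begin{proposition}\label{pro:tail}
There are \(j_0\ge1\), compact sets \(G\subset K_{j_0}\subset K_{j_0+1}\subset\cdots\) with union \(X\), and constants \(C>0\), \(\lambda\in(0,1)\) with the following property. Put
\[
M_j(f):=\int_{X\setminus K_j}f,\qquad t_j:=\begin{cases}Cj^{-1/\beta}&\text{if }\beta>0,\\ C\lambda^j&\text{if }\beta=0.\end{cases}
\]
If \(f_0,f_1,\ldots\in\cC_1\) are integrable and \(f_{n+1}\le\cL f_n\) for all \(n\), then for \(j\ge j_0\) and \(n\ge0\),
\begin{equation}\label{eq:tail}
M_j(\cL f_n)\le M_{j+n+1}(f_0)+\sum_{i=0}^{n}t_{j+i}\int f_{n-i}.
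\end{equation}
\end{proposition}

Since \(\beta<1\), the sums \(\tau_j:=\sum_{i\ge j}t_i\) are finite and tend to \(0\). We now assume the three propositions and prove the theorems, by way of two lemmas.

\begin{lemma}\label{lem:density}
There is a positive \(h\in\cC_0\) with \(\cL h=h\), \(\int h=1\), and \(M_j(h)\le\tau_j\) for all \(j\ge j_0\).
\end{lemma}

\begin{proof}
The functions \(\cL^n1\) and the averages \(h_n=\frac1n\sum_{i<n}\cL^i1\) belong to \(\cC_0\) and have integral \(1\). By Proposition~\ref{pro:cone}(i) they are locally uniformly bounded. By the Arzel\`a--Ascoli theorem, a subsequence of \((h_n)\) converges locally uniformly to some \(h\in\cC_0\). Since \(\cL h_n-h_n=(\cL^n1-1)/n\to0\) pointwise, we have \(\cL h=h\).

Taking \(f_n=\cL^n1\) in \eqref{eq:tail} gives \(\limsup_nM_j(\cL^n1)\le\tau_j\). Hence \(1-\tau_j\le\int_{K_j}h\le1\) for every \(j\), so \(\int h=1\) and \(M_j(h)\le\tau_j\). Positivity follows from Proposition~\ref{pro:cone}(i).
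\end{proof}

Thus \(\mu:=h\,m\) is an invariant probability measure equivalent to \(m\).

\begin{lemma}\label{lem:coupling}
For a suitable \(\zeta\in(0,1)\), every \(\alpha\)-H\"older \(\varphi\) satisfies
\[
\Big\|\cL^n(\varphi h)-h\int\varphi\,d\mu\Big\|_{L^1(m)}\lesssim\|\varphi\|_\alpha\,\gamma_n .
\]
\end{lemma}

\begin{proof}
By linearity we may assume that \(\int\varphi\,d\mu=0\) and \(\|\varphi\|_\alpha\le\frac12\). Then \(\ln(1+\varphi)\) has H\"older constant at most \(1\). Since \(h\in\cC_0\), both
\[
f_0:=(1+\varphi)h\qquad\text{and}\qquad g_0:=h
\]
lie in \(\cC_1\). They have integral \(1\), and \(M_j(f_0),M_j(g_0)\le2\tau_j\).

\medskip\noindent\emph{Step 1: the coupling.}
If \(\beta>0\), let \(p=1/\beta-1\) and fix \(N\ge j_0\) with \(2^p\tau_N\le\frac14\). If \(\beta=0\), fix \(N\ge j_0\) with \(\sum_{i\ge0}t_{N+i}\lambda^{-i/2}\le\frac14\). Let \(\varepsilon=\varepsilon(K_N)\) be given by Proposition~\ref{pro:cone}(iii), and define
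\[
f_{n+1}:=\cL f_n-c_n\chi,\qquad g_{n+1}:=\cL g_n-c_n\chi,\qquad
c_n:=\varepsilon\min\Big\{\int_{K_N}\cL f_n,\ \int_{K_N}\cL g_n\Big\}.
\]
By induction, \(f_n\) and \(g_n\) lie in \(\cC_1\), have the same integral \(q_n\le1\), and satisfy \(f_n-g_n=\cL^n(\varphi h)\). Hence \(\|\cL^n(\varphi h)\|_{L^1}\le2q_n\), and it suffices to prove \(q_n\lesssim\gamma_n\).

By \eqref{eq:tail}, both \(M_N(\cL f_n)\) and \(M_N(\cL g_n)\) are at most
\[
S_n:=2\tau_{N+n+1}+\sum_{i=0}^nt_{N+i}\,q_{n-i}.
\]
So \(c_n\ge\varepsilon(q_n-S_n)\), and since \(q_{n+1}=q_n-c_n\) we obtain
\begin{equation}\label{eq:renewal}
q_{n+1}\le(1-\varepsilon)q_n+\varepsilon S_n .
\end{equation}

\medskip\noindent\emph{Step 2: the rate.}
If \(\beta=0\), set \(\zeta=\max\{\lambda^{1/2},1-\varepsilon/2\}\). We claim that there is a constant \(C_1\) such that, for all \(D\) and \(n\),
\begin{equation}\label{eq:claim}
q_i\le D\gamma_i\ \text{ for all }i\le n\quad\Longrightarrow\quad S_n\le(D/4+C_1)\gamma_n .
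\end{equation}
In both cases \(\tau_{N+n+1}\lesssim\gamma_n\), so only the sum in \(S_n\) needs attention. If \(\beta=0\), then \(q_{n-i}\le D\gamma_n\lambda^{-i/2}\), and the sum is at most \(D\gamma_n/4\) by the choice of \(N\). If \(\beta>0\), the terms with \(i\le n/2\) have \(q_{n-i}\le2^pD\gamma_n\), so they contribute at most \(2^p\tau_ND\gamma_n\le D\gamma_n/4\). The remaining terms have \(q_{n-i}\le1\), so they contribute at most \(\sum_{i>n/2}t_{N+i}\lesssim\gamma_n\). This proves \eqref{eq:claim}.

Choose \(n_1\) such that \((1-\varepsilon/2)\gamma_n\le\gamma_{n+1}\) for \(n\ge n_1\). Then choose \(D\ge4C_1\) with \(D\gamma_n\ge1\) for \(n\le n_1\). The bound \(q_n\le D\gamma_n\) holds trivially for \(n\le n_1\). If it holds up to some \(n\ge n_1\), then \(S_n\le D\gamma_n/2\) by \eqref{eq:claim}, and \eqref{eq:renewal} gives
\[
q_{n+1}\le(1-\varepsilon/2)D\gamma_n\le D\gamma_{n+1}.
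\]
So it holds for all \(n\). None of the constants depends on \(\varphi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence} assuming Propositions~\ref{pro:metric}, \ref{pro:cone} and~\ref{pro:tail}]
It remains to prove uniqueness and ergodicity. Since \(h>0\), the functions \(\varphi h\) with \(\varphi\) H\"older are dense in \(L^1(m)\). Since \(\cL\) does not increase the \(L^1\) norm, Lemma~\ref{lem:coupling} implies that \(\cL^nf\to h\int f\) in \(L^1\) for every \(f\in L^1(m)\). So \(h\) is the only invariant probability density. If \(Y\) is an invariant set with \(\mu(Y)>0\), then \(1_Yh/\mu(Y)\) is such a density, and therefore \(\mu(Y)=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing} assuming Propositions~\ref{pro:metric}, \ref{pro:cone} and~\ref{pro:tail}]
The quantity to be estimated equals \(\big|\int\psi\,\big(\cL^n(\varphi h)-h\int\varphi\,d\mu\big)\big|\), so the result follows from Lemma~\ref{lem:coupling}.
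\end{proof}

\section{Expansion and Distortion Estimates}\label{sec:metric}

In this section we prove Proposition~\ref{pro:metric}. For \((\omega,x)\in X^*\) write
\[
y:=T_\omega(x),\qquad E:=\rho(y)T'-\rho(x).
\]
Thus \(E\) is the length gained in one iterate by the vertical vector \((0,1)\), in the metric \(\rho\,|dx|\).

\begin{lemma}\label{lem:fibre}
We have \(E>0\) on \(X^*\), and there is \(C_0\ge1\) such that on \(X^*\)
\begin{equation}\label{eq:fibre}
\frac{|T''|}{T'}\le C_0E,\qquad \rho(x)\le C_0\rho(y),\qquad
\rho(y)|\partial_\omega T|+\frac{|\partial_\omega T'|}{T'}\le C_0\big(1+\ln\rho(y)\big).
\end{equation}
\end{lemma}

\begin{proof}
Conjugation by \(x\mapsto-x\) preserves the assumptions and exchanges the branches, so we may take \(x<0\). We have
\begin{equation}\label{eq:factors}
\frac{\rho(y)T'}{\rho(x)}=\frac{(1+x)T'}{1+y}\cdot\frac{1-x}{1-y}.
\end{equation}
The first factor is at least \(1\), since \(T_\omega\) is convex and tends to \(-1\) at \(-1\). The second exceeds \(1\), since \(y>x\): the branch has no fixed point and tends to \(1\) at \(0\). So \(E>0\). By continuity, \eqref{eq:fibre} then holds on each compact subset of \(\Sone\times(-1,0)\), with a constant depending on the subset. It remains to treat \(x\) close to \(-1\) or to \(0\).

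Let \(u\) be the distance from \(x\) to the endpoint in question. Put \(P=b_1u^{1+\ell_1}+\eta^{(1)}\) near \(-1\), and \(P=a_1u^{k_1}+\xi^{(1)}\) near \(0\). In each case \(P\) has the form \(c(\omega)u^{e(\omega)}+R\), with \(c\) and \(e\) positive \(C^2\) functions. By (H4),
\begin{equation}\label{eq:P1}
\partial_u^jP\ \text{ lies between }\ c\,\partial_u^j(u^e)\ \text{ and }\ (c+\delta)\,\partial_u^j(u^e),\qquad j=0,1,2.
\end{equation}
Moreover \(\partial_\omega(u^e)=e'u^e\ln u\) and \(\partial_\omega\partial_u(u^e)=e'u^{e-1}(1+e\ln u)\), so (H4) also gives
\begin{equation}\label{eq:P2}
|\partial_\omega P|+u\,|\partial_\omega\partial_uP|\lesssim u^e(1+|\ln u|).
\end{equation}

\medskip\noindent\emph{Case (1): \(x\) close to \(-1\).}
Here \(1+y=u+P\asymp u\) and \(T'=1+\partial_uP\ge1\), and so \(\rho(x)\asymp\rho(y)\asymp1/u\). Together with \eqref{eq:P2}, this gives the last two inequalities in \eqref{eq:fibre}. For the first, \eqref{eq:P1} with \(j=2\) yields
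\[
(1+x)T'-(1+y)=u\,\partial_uP-P=\int_0^us\,\partial_u^2P(\omega,s)\,ds\ge b_1\ell_1u^{1+\ell_1}.
\]
Dropping the second factor in \eqref{eq:factors}, and using \eqref{eq:P1} once more, we get
\[
E\ge\rho(x)\,\frac{b_1\ell_1u^{1+\ell_1}}{1+y}\gtrsim\ell_1u^{\ell_1-1}\gtrsim|T''|\ge\frac{|T''|}{T'} .
\]
The constants here are uniform in \(\omega\), even if \(\ell_1\) vanishes somewhere.

\medskip\noindent\emph{Case (2): \(x\) close to \(0\).}
Here \(1-y=P\), so \eqref{eq:P1} gives
\[
\rho(x)\asymp1,\qquad\rho(y)\asymp u^{-k_1},\qquad T'\asymp u^{k_1-1},\qquad|T''|\lesssim u^{k_1-2}.
\]
For small \(u\) it follows that \(E\gtrsim1/u\gtrsim|T''|/T'\) and \(\rho(x)\lesssim\rho(y)\). By \eqref{eq:P2}, the left side of the third inequality is \(\lesssim1+|\ln u|\). This is \(\lesssim1+\ln\rho(y)\) because \(\min k_1>0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:metric}]
Let \(A=C_0+1\) and choose \(\sigma\in(0,1]\) with \(C_0^\sigma<\theta\). We have \(D\hF v=(F'v_\omega,\ T'v_x+\partial_\omega T\,v_\omega)\). By the first two inequalities in \eqref{eq:fibre},
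\begin{align*}
\|D\hF v\|_{\hF(z)}-\|v\|_z&\ge AE|v_x|+\Big(B(\theta-C_0^\sigma)\rho(y)^\sigma-A\rho(y)|\partial_\omega T|\Big)|v_\omega|,\\
|D(\ln J)\,v|&\le C_0E|v_x|+\Big(\max|F''|+\frac{|\partial_\omega T'|}{T'}\Big)|v_\omega|.
\end{align*}
The coefficient of \(|v_x|\) is strictly larger in the first line, as \(E>0\). To compare the coefficients of \(|v_\omega|\), note that \(1\le1+\ln\rho\le\rho^\sigma/\sigma\). The third inequality in \eqref{eq:fibre} therefore gives
\[
A\rho(y)|\partial_\omega T|+\frac{|\partial_\omega T'|}{T'}+\max|F''|\le\frac{AC_0+\max|F''|}{\sigma}\,\rho(y)^\sigma .
\]
So \eqref{eq:key} holds for any \(B\ge1\) with \(\sigma B(\theta-C_0^\sigma)>AC_0+\max|F''|\).
\end{proof}

\section{Invariant Cones}\label{sec:cone}

In this section we derive Proposition~\ref{pro:cone} from \eqref{eq:key}.

\begin{proof}[Proof of Proposition~\ref{pro:cone}]
(i) Any two points of \(K\) are joined in \(X\) by a straight segment whose length is bounded in terms of \(K\). Cut it into pieces of length at most \(1\). Along each piece \(f\) changes by a factor of at most \(e^2\), so \(\max_Kf\) is bounded by a fixed multiple of \(\min_Kf\). Since \(m(K)>0\), the statement follows.

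\medskip
(ii) Let \(f\in\cC_\nu\), and take a path of length \(r\le1\) from \(z\) to \(z'\). Its lifts under the covering \(\hF\) match the preimages \(w\) of \(z\) bijectively with the preimages \(w'\) of \(z'\). Let \(\tilde r\) be the length of one such lift. Integrating \eqref{eq:key} along it gives \(\tilde r+|\ln J(w')-\ln J(w)|\le r\). In particular \(\tilde r\le r\), and
\begin{equation}\label{eq:branch}
\frac{f(w')}{J(w')}\le e^{\tilde r+\nu\tilde r^\alpha}\,e^{r-\tilde r}\,\frac{f(w)}{J(w)}=e^{r+\nu\tilde r^\alpha}\,\frac{f(w)}{J(w)} .
\end{equation}
Summing over the lifts shows that \(\cL f\in\cC_\nu\).

\medskip
(iii) Let \(g=\cL f\), which is in \(\cC_1\) by (ii), and let \(0\le c\le\varepsilon\int_Kg\). By (i), we have \(c\le\varepsilon C_K\,g\) on \(G\). So \(g-c\chi\ge0\) provided \(\varepsilon C_K\max\chi\le1\). For a path of length \(r\le1\) from \(z\) to \(z'\), put \(\Omega=r+r^\alpha\). We must check that
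\begin{equation}\label{eq:subtract}
c\,\big(e^\Omega\chi(z)-\chi(z')\big)\le e^\Omega g(z)-g(z').
\end{equation}
If \(z\notin G\), the left side is nonpositive and the right side is nonnegative.

Suppose that \(z\in G\). The integral of \(\rho\) diverges at both \(-1\) and \(1\), so all paths of length at most \(1\) starting in \(G\) stay in a fixed compact subset of \(X\). The preimage of this set is compact in \(X^*\). Since \eqref{eq:key} is strict, there is \(\kappa\in(0,1)\) such that \(\|v\|\le\kappa\|D\hF v\|\) on this preimage. Every lift thus has \(\tilde r\le\kappa r\), and summing \eqref{eq:branch} gives
\[
e^\Omega g(z)-g(z')\ge\big(e^{r+r^\alpha}-e^{r+\kappa^\alpha r^\alpha}\big)g(z)\ge(1-\kappa^\alpha)\,r^\alpha g(z).
\]
On the other hand, \(\chi\) is Lipschitz and \(\Omega\le2r^\alpha\le2\), so
\[
c\,\big(e^\Omega\chi(z)-\chi(z')\big)=c\,\big((e^\Omega-1)\chi(z)+\chi(z)-\chi(z')\big)\lesssim c\,r^\alpha\le\varepsilon C_K\,r^\alpha g(z).
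\]
Hence \eqref{eq:subtract} holds once \(\varepsilon\) is small enough in terms of \(K\).
\end{proof}

\section{Tail Estimates}\label{sec:tail}

In this section we prove Proposition~\ref{pro:tail}. The idea is that a point close to a fixed circle comes either from a point still closer to it, or from a thin strip around the singular circle.

Let \(a,b>0\) be lower bounds for the functions \(a_i\) and \(b_i\) respectively. For \(i=1,2\) and \(j\ge1\), set
\[
s_{i,j}:=\begin{cases}\Lambda\,j^{-1/\ell_i^+}&\text{if }\ell_i^+>0,\\(1+b)^{-j}&\text{if }\ell_i^+=0,\end{cases}
\]
where \(\Lambda\) is chosen so large that
\begin{equation}\label{eq:sj}
s_{i,j+1}+b\,s_{i,j+1}^{1+\ell_i^+}\ge s_{i,j}\qquad\text{for all }j\ge1 .
\end{equation}
This is possible. If \(\ell_i^+=0\), then \eqref{eq:sj} is an equality. Otherwise it reads \(b\Lambda^{\ell_i^+}/(j+1)\ge(1+1/j)^{1/\ell_i^+}-1\), and the right side is \(O(1/j)\). Define
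\[
K_j:=\Sone\times[-1+s_{1,j},\,1-s_{2,j}],\qquad
x_j:=\max\big\{(s_{1,j}/a)^{1/k_2^+},\ (s_{2,j}/a)^{1/k_1^+}\big\}.
\]
Then \(x_j\lesssim j^{-1/\beta}\) if \(\beta>0\), and \(x_j\lesssim\lambda^j\) for some \(\lambda\in(0,1)\) if \(\beta=0\). Fix \(j_0\) such that, for \(j\ge j_0\), the numbers \(s_{i,j}\) and \(x_j\) are at most \(\frac12\) and are smaller than the lengths of the neighbourhoods in (H3).

\begin{lemma}\label{lem:preimage}
For \(j\ge j_0\), we have \(\hF^{-1}(X\setminus K_j)\subset(X\setminus K_{j+1})\cup\{|x|\le x_j\}\).
\end{lemma}

\begin{proof}
By (H4) the remainders \(\eta^{(1)}\) and \(\xi^{(2)}\) are nonnegative. So (H3) and \eqref{eq:sj} give
\[
T_\omega(-1+s_{1,j+1})\ge-1+s_{1,j+1}+b\,s_{1,j+1}^{1+\ell_1^+}\ge-1+s_{1,j},
\qquad
T_\omega(x_j)\ge-1+a\,x_j^{k_2^+}\ge-1+s_{1,j}.
\]
Both branches are increasing, so \(T_\omega(x)<-1+s_{1,j}\) forces \(x<-1+s_{1,j+1}\) or \(0<x<x_j\). The case \(T_\omega(x)>1-s_{2,j}\) is symmetric.
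\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:tail}]
Let \(f\in\cC_1\) be integrable. By Proposition~\ref{pro:cone}(i) we have \(f\lesssim\int f\) on \(G\), so the integral of \(f\) over \(\{|x|\le x_j\}\) is \(\lesssim x_j\int f\). If the constant in \(t_j\) is large enough, Lemma~\ref{lem:preimage} gives
\[
M_j(\cL f)=\int_{\hF^{-1}(X\setminus K_j)}f\le M_{j+1}(f)+t_j\int f\qquad(j\ge j_0).
\]
With \(f=f_0\) this is \eqref{eq:tail} for \(n=0\). For \(n\ge1\), take \(f=f_n\) and use \(M_{j+1}(f_n)\le M_{j+1}(\cL f_{n-1})\). Then \eqref{eq:tail} follows by induction on \(n\).
\end{proof}

This completes the proofs of Theorems~\ref{thm:existence} and~\ref{thm:mixing}.

\begin{remark}\label{rem:critical}
Convexity and concavity were used only to show that \(E>0\), and the bounds \(k_i\le1\), \(\ell_i<1\) only to ensure that \(\beta<1\). Both theorems therefore hold for all exponents \(k_i>0\) and \(\ell_i\ge0\) with \(\beta<1\), if convexity and concavity in (H2) are replaced by
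\[
(1-x^2)\,T_\omega'(x)>1-T_\omega(x)^2\qquad\text{on }X^* .
\]
This allows fibre maps with critical points, that is, with \(k_i>1\).
\end{remark}

\end{document}
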